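\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\theoremstyle{remark}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\def\co{\colon\thinspace}
\def\ep{\epsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cB{\mathcal{B}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Isometry theorems for Floer-Novikov barcodes]{Isometry theorems for Floer-Novikov barcodes in finite and infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Usher and Zhang showed that the bottleneck and quasiequivalence distances between finite-dimensional filtered complexes over a Novikov field agree up to a factor of two, and conjectured that they are equal. We prove this, and we determine how far the equality extends to complexes of non-Archimedean Banach spaces of countable type. For ordinary barcodes it holds on the class of complexes whose filling function is lower semicontinuous, and on no larger class. A general complex has a barcode for each countable ordinal. If the period group is dense, the bottleneck distance between these transfinite barcodes equals the quasiequivalence distance, with no further hypothesis on the complexes. If the period group is discrete it is still a lower bound, but no multiple of it is an upper bound.
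\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The isometry theorem of persistent homology identifies an algebraic distance between persistence modules with a combinatorial distance between their barcodes (\cite{CEH}, \cite{Les}, \cite{CSGO}, \cite{BL}). Its usual forms assume that the structure maps of the modules have finite rank. This fails for most complexes in Novikov and Floer theory, where a group of periods $\Gamma\leq\R$ acts and translates the filtration.

Usher and Zhang \cite{UZ} dealt with this by working at chain level over the Novikov field $\Lambda^{\mathcal K,\Gamma}$. Their \emph{Floer-type complexes} have finite-dimensional chain groups with orthogonal bases, and the bars of such a complex are intervals modulo translation by $\Gamma$. Their stability theorem \cite[Theorem 1.4]{UZ} compares the bottleneck distance $d_B$ with the quasiequivalence distance $d_Q$:
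\begin{equation}\label{uz} d_Q\leq d_B\leq 2d_Q. \end{equation}
They observed that $d_B=d_Q$ when $\Gamma$ is trivial or dense, and conjectured that this is always so.

We remove from (\ref{uz}) both the factor of two and the hypothesis of finite dimension. Complexes with infinitely many generators arise whenever one completes a limit of Floer complexes, as in relative symplectic cohomology \cite{Va}. In this generality the answer depends on $\Gamma$, and the dense groups turn out to behave better than the discrete ones.

The closest earlier results are as follows. Gao and Zhao \cite{GZ} proved an isometry theorem for pointwise finite-dimensional nilpotent representations of the circle. This is a homological counterpart of the conjecture for $\Gamma=\Z$ and bars of finite length. Isometry and stability theorems for circle-valued and interlevel persistence appear in \cite{BP} and \cite{U}. Over a densely valued field, Scholze \cite[Section 2]{Sch} describes almost finitely generated modules, and approximate isomorphisms between them, by elementary divisors; there only finitely many bars exceed any given positive length. Our transfinite barcodes are modelled on the Ulm factors of an abelian $p$-group (see \cite{Fu}). Ensey \cite{En} classified countable reduced $p$-groups modulo bounded groups by inequalities between Ulm invariants. In the present language his theorem is a criterion for a distance to be finite, whereas we ask for its exact value.

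\subsection{Outline of the paper and summary of main results}

Throughout, $\Lambda$ is a field which is complete for a valuation $\nu\co\Lambda\to\R\cup\{\infty\}$, and $\Gamma=\nu(\Lambda^\times)$. The Novikov field $\Lambda^{\mathcal K,\Gamma}$ is the main example. We count the trivial group as discrete. Norms are written additively, so a \emph{norm} is a function $\ell$ with values in $\R\cup\{-\infty\}$, equal to $-\infty$ only at $0$, such that
\[ \ell(\lambda x)=\ell(x)-\nu(\lambda),\qquad \ell(x+y)\leq\max\{\ell(x),\ell(y)\}. \]
The \emph{shift} of a linear map $A$ is $\sup_{x\neq0}(\ell(Ax)-\ell(x))$. All our Banach spaces are \emph{of countable type}: they have a dense subspace of at most countable dimension.

\begin{dfn} A \textbf{Banach complex} is a chain complex $(C_*,\partial,\ell)$ of Banach spaces in which $\partial$ has shift at most $0$. As in \cite{UZ}, a \textbf{$\delta$-quasiequivalence} consists of chain maps $\Phi\co C\to D$ and $\Psi\co D\to C$ of shift at most $\delta$, together with homotopies of shift at most $2\delta$ from $\Psi\Phi$ and $\Phi\Psi$ to the identities. The infimum of the $\delta\geq 0$ for which one exists is $d_Q(C,D)$.
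\end{dfn}

\subsubsection{Barcodes}
A \emph{bar} is a pair $(a,b)$ with $a\in\R$ and $a\leq b\leq\infty$, taken modulo simultaneous translation by $\Gamma$. Its length is $b-a$. Two bars are \emph{$\delta$-close} if they have representatives with $|a-a'|\leq\delta$ and either $|b-b'|\leq\delta$ or $b=b'=\infty$. A \emph{$\delta$-matching} between countable multisets of bars is a partial bijection which pairs only $\delta$-close bars and covers all bars of length greater than $2\delta$. It is \emph{perfect} if it covers all bars. The bottleneck distance $d_B$ is the infimum of the $\delta$ for which a $\delta$-matching exists.

In Section \ref{barsect} we attach to a Banach complex $C$ a countable multiset of bars $\cB_k^\alpha(C)$ for each degree $k$ and each countable ordinal $\alpha$. It is well defined up to bottleneck distance zero. We call $\cB^0_k(C)$ the \emph{ordinary barcode}; for a Floer-type complex it is the concise barcode of \cite{UZ}. Put
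\[ d_B(C,D)=\sup_k d_B(\cB^0_k(C),\cB^0_k(D)),\qquad d_T(C,D)=\sup_{k,\alpha} d_B(\cB^\alpha_k(C),\cB^\alpha_k(D)). \]
The barcodes with $\alpha\geq1$ are all empty precisely under the following condition.

\begin{dfn} A Banach complex is \textbf{regular} if in each degree the \emph{filling function} $q(x)=\inf\{\ell(y)\mid\partial y=x\}$ is lower semicontinuous, with respect to $\ell$, on the space of boundaries.
\end{dfn}

Complexes whose boundary depth $\sup(q-\ell)$ is finite in each degree are regular. So are all degreewise finite-dimensional complexes, with or without orthogonal bases, and completed countable sums of these.

\begin{ex} Let $C_0$ and $C_1$ have orthogonal bases $(x_n)_{n\geq0}$ and $(y_n)_{n\geq0}$, with $\ell(x_n)=-n$, $\ell(y_0)=1$, and $\ell(y_n)=0$ for $n\geq1$. Put $\partial y_0=x_0$ and $\partial y_n=x_n-x_0$ for $n\geq1$. Then $q(x_0)=1$, although $x_0$ is the limit of the boundaries $x_0-x_n$, which have $q=0$. This complex is not regular.
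\end{ex}

\subsubsection{Stability}
Our main results are the following.

\begin{theorema} Let $\Gamma$ be arbitrary and let $C,D$ be Banach complexes.
\begin{itemize}
\item[(i)] We have $d_B(C,D)\leq d_T(C,D)\leq d_Q(C,D)$.
\item[(ii)] If $C$ and $D$ are regular, then $d_B(C,D)=d_Q(C,D)$.
\item[(iii)] If $C$ is not regular, then there is a regular $C'$ with $d_B(C,C')=0<d_Q(C,C')$.
\item[(iv)] Two Floer-type complexes are $\delta$-quasiequivalent if and only if their concise barcodes admit a $\delta$-matching in every degree.
\end{itemize}
\end{theorema}

Part (iv) is an exact form of the conjecture, and for $\delta=0$ it is the classification theorem \cite[Theorem B]{UZ}. By (iii), the class in (ii) cannot be enlarged. Beyond that class one needs the transfinite barcodes, and there is a dichotomy.

\begin{theoremb} \
\begin{itemize}
\item[(i)] If $\Gamma$ is dense, then $d_T(C,D)=d_Q(C,D)$ for all Banach complexes $C,D$.
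\item[(ii)] If $\Gamma$ is discrete, then there are Banach complexes $C^{(m)},D^{(m)}$ with $d_T(C^{(m)},D^{(m)})\to0$ and $\inf_m d_Q(C^{(m)},D^{(m)})>0$.
\end{itemize}
\end{theoremb}

In particular the isometry theorem holds for all Banach complexes over the universal Novikov field. For discrete $\Gamma$, part (ii) rules out any inequality $d_Q\leq c\,d_T$, and we do not offer another formula for $d_Q$ between irregular complexes.

Section \ref{orthsect} studies spaces with two norms and resolves each of them into a transfinite sequence of regular layers. Section \ref{svdsect} diagonalizes the layers up to an arbitrarily small error. Section \ref{barsect} constructs the barcodes, and Section \ref{stabsect} proves Theorem A. The two parts of Theorem B are proved in Sections \ref{densesect} and \ref{discsect}. The step which yields the exact constant in Theorem B(i) is Lemma \ref{stretch}.

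\section{Non-Archimedean orthogonality and couples of norms}\label{orthsect}

\subsection{Normed spaces}
We write $\ell(x/F)=\inf_{f\in F}\ell(x-f)$. The field $\Lambda$ carries the norm $-\nu$, and $w\otimes\xi$ is the map $v\mapsto\xi(v)w$. Direct sums carry the maximum norm. The symbol $O(\eta)$ denotes a quantity bounded by a universal constant times $\eta$. The ultrametric inequality shows that
\begin{equation}\label{almost} \ell(e)\leq\ell(e/F)+\eta\ \Longrightarrow\ \ell(f+\lambda e)\geq\max\{\ell(f),\ell(\lambda e)\}-\eta\quad(f\in F,\ \lambda\in\Lambda). \end{equation}
The first lemma is standard; see \cite[Chapter 3]{vR}.

\begin{lemma}\label{basic} Let $X$ be a Banach space and $\eta>0$.
\begin{itemize}
\item[(i)] Every closed subspace $F$ is the image of a projection of shift at most $\eta$.
\item[(ii)] Every dense subspace contains a finite or infinite sequence $(e_n)$ such that each $x\in X$ has a unique expansion $\sum\lambda_ne_n$, and $\ell(x)\geq\max_n\ell(\lambda_ne_n)-\eta$.
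\item[(iii)] If $\dim F<\infty$ and $x\notin F$, then $\ell(x/F)>-\infty$, and there is a functional $\xi$ of shift at most $\eta-\ell(x/F)$ with $\xi|_F=0$ and $\xi(x)=1$.
\end{itemize}
\end{lemma}

\begin{proof} By (\ref{almost}) and completeness, the sum of a closed subspace and a line is closed. Choose $F=F_0\subset F_1\subset\cdots$ with one-dimensional steps and dense union, taking $F=0$ in (ii). Choose $e_n\in F_n\setminus F_{n-1}$ with $\ell(e_n)\leq\ell(e_n/F_{n-1})+2^{-n}\eta$. By (\ref{almost}),
\[ \ell\Big(f+\sum\lambda_ne_n\Big)\geq\max\{\ell(f),\max_n\ell(\lambda_ne_n)\}-\eta\qquad(f\in F). \]
This gives (i) and (ii) by continuity. For (iii) take $e_1\in x+F$ and let $\xi$ be the coefficient of $e_1$.
\end{proof}

Part (iii) also applies to incomplete spaces of countable type, by completing them. If $\Gamma$ is dense, the vectors in (ii) can be rescaled to have norm near $0$. In that case two Banach spaces of the same dimension (a finite number or $\infty$) are isomorphic by a map which changes norms by at most $\eta$.

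\begin{lemma}\label{dini} Let $(\ell_i)$ be a totally ordered family of norms on a finite-dimensional space, with $\ell=\sup_i\ell_i<\infty$. For each $\eta>0$ there is $i$ with $\ell_i\geq\ell-\eta$.
\end{lemma}

\begin{proof} Write the space as $F\oplus\Lambda x$ and let $d=\sup_i\ell_i(x/F)$. By induction on the dimension there is $i$ with $\ell_i\geq\ell-\eta$ on $F$ and $\ell_i(x/F)\geq d-\eta$. Given $\ell_j\geq\ell_i$, choose $e\in x+F$ with $\ell_j(e)\leq d+\eta$. Then $\ell_i(e)\leq\ell_j(e)\leq\ell_i(e/F)+2\eta$, so (\ref{almost}) gives $\ell_i(f+\lambda e)\geq\ell_j(f+\lambda e)-4\eta$. Thus $\ell_i\geq\ell-4\eta$, which suffices.
\end{proof}

\subsection{Couples}

\begin{dfn} A \textbf{couple} is a vector space $V$ with two norms $p\leq q$ such that $(V,q)$ is a Banach space. It is \textbf{flat} if $p=q$, and \textbf{bounded} if $q-p$ is bounded on $V\setminus\{0\}$. A \textbf{$\delta$-isomorphism} of couples is a linear bijection which changes each of $p$ and $q$ by at most $\delta$.
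\end{dfn}

Unless a norm is specified, a bound on the shift of a map of couples refers to both $p$ and $q$. A $q$-closed subspace of a couple is a couple. For $s\geq0$ we use the ultrametric versions of Peetre's functionals from interpolation theory (see \cite{BeL}):
\[ K_s(x)=\inf_{v\in V}\max\{p(x-v)+s,\,q(v)\},\qquad J_s(x)=\max\{p(x)+s,\,q(x)\}. \]
Here $K_s$ is the largest norm below both $p+s$ and $q$, and $p\leq K_s\leq p+s$. The $K_s$ increase to a norm $\hat q\leq q$, which is lower semicontinuous with respect to $p$. From the definition,
\begin{equation}\label{envelope} \text{if $\hat q(x)<t$, then $x$ is a $p$-limit of vectors $v$ with $q(v)<t$.} \end{equation}
So $\hat q$ is the largest $p$-lower semicontinuous function below $q$. We call $V$ \textbf{regular} if $\hat q=q$. Closed subspaces of regular couples are regular. A map of couples of shift at most $\delta$ also has shift at most $\delta$ for $K_s$, $J_s$ and $\hat q$.

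\begin{lemma}\label{reg} Let $V$ be regular, $F\leq V$ finite-dimensional, $x\notin F$ and $\eta>0$.
\begin{itemize}
\item[(i)] There is a functional $\xi$ with $\xi|_F=0$ and $\xi(x)=1$ which has finite $p$-shift and has $q$-shift at most $\eta-q(x/F)$.
\item[(ii)] If $q(w)\leq q(x/F)+\eta$ and $p(w)$ is sufficiently negative, then some $2\eta$-automorphism of $V$ fixes $F$ pointwise and sends $x$ to $x+w$.
\item[(iii)] If $q(g)-p(g)$ is sufficiently large, then $q(g/F)\geq q(g)-\eta$.
\end{itemize}
\end{lemma}

\begin{proof} By Lemma \ref{dini} there is $s$ with $K_s\geq q-\eta/2$ on $F+\Lambda x$. Lemma \ref{basic}(iii), applied to $K_s$, gives (i).

In (ii), the map $w\otimes\xi$ has $q$-shift at most $2\eta$. If $p(w)$ is sufficiently negative, it has negative $p$-shift and $\nu(\xi(w))>0$. We take $1+w\otimes\xi$, whose inverse is $1-(1+\xi(w))^{-1}w\otimes\xi$.

For (iii), assume $p(g)+s<q(g)-\eta$. If $f\in F$ had $q(g-f)<q(g)-\eta$, then $q(f)=q(g)$ and $K_s(f)<q(f)-\eta$, contrary to the choice of $s$.
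\end{proof}

\subsection{Layers}
For a couple $V$ we define increasing norms $p_\alpha\leq q$, indexed by the countable ordinals. Let $p_0=p$, let $p_{\alpha+1}$ be the norm $\hat q$ of the couple $(V,p_\alpha,q)$, and take suprema at limit ordinals. The $\alpha$th \textbf{layer} $V_\alpha$ is the $p_{\alpha+1}$-completion of $V$, with the pair of norms $(p_\alpha,p_{\alpha+1})$.

\begin{lemma}\label{layers} \
\begin{itemize}
\item[(i)] Each $V_\alpha$ is a regular couple.
\item[(ii)] If $V_\alpha$ is flat then $p_\alpha=q$. If $V_\alpha$ is bounded then $p_{\alpha+1}=q$.
\item[(iii)] We have $p_\alpha=q$ for some countable $\alpha$.
\end{itemize}
\end{lemma}

\begin{proof} In (i) we may take $\alpha=0$. The functions $p$ and $K_s$ extend continuously to $V_0$. For $0\neq x\in V_0$ choose $x'\in V$ with $\hat q(x-x')<\hat q(x)$. For large $s$ we have $K_s(x')>\hat q(x-x')$, and hence $K_s(x)=K_s(x')\to\hat q(x)$. So $p(x)>-\infty$, and $\hat q$ is $p$-lower semicontinuous on $V_0$.

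For (ii), suppose $p_{\alpha+1}=p_\alpha$ and $p_\alpha(x)<t$. Repeated use of (\ref{envelope}) gives $v_0,v_1,\ldots$ with $q(v_n)<t-n$ and $p_\alpha(x-v_0-\cdots-v_n)<t-n-1$. The series $\sum v_n$ converges for $q$, necessarily to $x$. Thus $q(x)<t$, and so $p_\alpha=q$. If $V_\alpha$ is bounded, then $p_\alpha$ and $p_{\alpha+1}$ define the same topology. Therefore $p_{\alpha+2}=p_{\alpha+1}$, and the first case applies to $\alpha+1$.

For (iii), Lemma \ref{dini} shows that on any finite-dimensional subspace the $p_\alpha$ are constant from some countable ordinal on. So for some countable $\alpha$ we have $p_{\alpha+1}=p_\alpha$ on a $q$-dense subspace, and hence everywhere.
\end{proof}

By induction, a map of couples of shift at most $\delta$ has shift at most $\delta$ for every $p_\alpha$, and so it extends to all the layers. If $L$ is flat then $(V\oplus L)_\alpha=V_\alpha\oplus L$. If $V$ is regular then $V_0=V$ and the other layers are flat.

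\section{Approximate singular value decompositions}\label{svdsect}

Let $\cS=\{(a_i,b_i)\}$ be a countable multiset of bars of finite length. The \textbf{diagonal couple} $E(\cS)$ consists of the sums $x=\sum\lambda_ie_i$ with $b_i-\nu(\lambda_i)\to-\infty$, with norms
\[ p(x)=\max_i(a_i-\nu(\lambda_i)),\qquad q(x)=\max_i(b_i-\nu(\lambda_i)). \]
It is regular. A perfect $\delta$-matching between $\cS$ and $\cT$ gives a $\delta$-isomorphism $E(\cS)\to E(\cT)$, which sends each basis vector to a multiple of its partner. The following statement, of Weyl--von Neumann type, takes the place of the singular value decomposition of \cite[Theorem 3.4]{UZ}.

\begin{theorem}\label{svd} For each $\ep>0$, every regular couple is $\ep$-isomorphic to a diagonal couple.
\end{theorem}

We first construct a substitute for spectral projections. Fix $s\geq0$ and write $K=K_s$ and $J=J_s$. A linear map $U\co V\to V$ is an \emph{$\eta$-splitter} if
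\[ p(Ux)+s\leq K(x)+\eta\quad\text{and}\quad q(x-Ux)\leq K(x)+\eta\qquad(x\in V). \]
It then has shift at most $\eta$. An \emph{$\eta$-cut at $s$} is an idempotent $\eta$-splitter. We have $q-p\geq s-\eta$ on the image of such a cut, and $q-p\leq s+\eta$ on its kernel.

\begin{lemma}\label{cut} Every couple has an $\eta$-cut at $s$, for all $s\geq0$ and $\eta>0$.
\end{lemma}

\begin{proof} It is enough to find $O(\eta)$-cuts for arbitrarily small $\eta$, and we may replace $V$ by an $O(\eta)$-isomorphic couple. Call a map $R$ \emph{$\eta$-smoothing} if $J(Rx)\leq K(x)+\eta$ for all $x$. Such a map has shift at most $\eta$, and adding it to an $\eta$-splitter gives an $\eta$-splitter.

\emph{Splitters exist.} Apply Lemma \ref{basic}(ii), with error $\eta/2$, to the $K$-completion of $V$, choosing the $e_n$ in $V$. Take $v_n$ with
\[ \max\{p(e_n-v_n)+s,\,q(v_n)\}\leq K(e_n)+\eta/2. \]
Put $(1-U)\sum\lambda_ne_n=\sum\lambda_nv_n$; this series converges for $q$. Then $U$ is an $\eta$-splitter. The map $N=U(1-U)=(1-U)U$ is $2\eta$-smoothing. Note that both $1-U$ and $N$ map the $K$-completion into $V$.

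\emph{The case of a gap.} Suppose that $J\geq K+\gamma$ for some $\gamma>0$, and take $\eta<\gamma/2$. Then $N$ has negative shift for the complete norm $J$. Let $h\in t\Z[[t]]$ solve $h+h^2=t/(1-4t)$, and put $P=U+(2U-1)h(N)$. Since $(2U-1)^2=1-4N$,
\[ P^2-P=-N+(1-4N)(h(N)+h(N)^2)=0. \]
The map $P-U$ is $3\eta$-smoothing, so $P$ is a $3\eta$-cut.

\emph{The case of discrete $\Gamma$.} Take $\eta$ with $\Gamma\leq\eta\Z$. Round $p$ up to $\eta\Z$, and round $q+\eta$ up to the coset $s+\eta/2+\eta\Z$. This gives a couple which is $2\eta$-isomorphic to $V$ and has $|p+s-q|\geq\eta/2$ on nonzero vectors. It therefore has a gap.

\emph{The case of dense $\Gamma$.} Choose $\eta_n>0$ with $2\sum\eta_n\leq\eta$. We construct closed subspaces $V=X_0\supset X_1\supset\cdots$, and write $K^{(n)}$ for the functional $K$ of the couple $X_n$. If $X_n$ has no gap, choose $0\neq e_n\in X_n$ with $J(e_n)\leq K^{(n)}(e_n)+\eta_n$. Choose a projection $\pi_n\co X_n\to\Lambda e_n$ of $K^{(n)}$-shift at most $\eta_n$. It is $2\eta_n$-smoothing on $X_n$. Let $X_{n+1}=\ker\pi_n$. The retraction $r_n=(1-\pi_{n-1})\cdots(1-\pi_0)$ of $V$ onto $X_n$ has shift at most $2\sum_{i<n}\eta_i$. Consequently $1-r_n=\sum_{i<n}\pi_ir_i$ is $\eta$-smoothing on $V$.

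If some $X_n$ has a gap, it has an $\eta$-cut $P'$, and $P'r_n$ is a $2\eta$-cut of $V$.

Otherwise the closed span $Y$ of the $e_n$ is infinite-dimensional, and $J\leq K+\eta$ on $Y$ because $r_ne_i=0$ for $i<n$. In particular $Y$ is $K$-complete. Lemma \ref{basic}(i), applied in the $K$-completion, gives a $2\eta$-smoothing projection onto $Y$. Up to an $O(\eta)$-isomorphism we may thus assume that $V=V'\oplus Y$, with $p+s=q$ on $Y$. Let $X$ be the $K$-completion of $V'$. Since $\Gamma$ is dense, there are maps $w\co X\to(Y,q)$ and $g\co(Y,q)\to X$ of shift at most $\eta$ with $gw=1$. Construct $U$ and $N$ on $V'$ as above, and set
\[ P=\begin{pmatrix}U&Ng\\ w&w(1-U)g\end{pmatrix}. \]
Multiplying out shows that $P^2=P$. The map $U\oplus0$ is an $\eta$-splitter and the other three entries are $O(\eta)$-smoothing. So $P$ is an $O(\eta)$-cut.
\end{proof}

The use of a spare summand to turn an operator into a projection is a familiar device in Banach space theory; compare \cite{JRZ}.

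\begin{proof}[Proof of Theorem \ref{svd}] First suppose that $q-p\leq m\ep$ for an integer $m\geq1$. Take an $(\ep/m)$-cut at $\ep$, then an $(\ep/m)$-cut of its image at $2\ep$, and so on. After $m$ steps, $V$ is $\ep$-isomorphic to a finite sum of couples on each of which $q-p$ is within $2\ep$ of a constant. By Lemma \ref{basic}(ii), applied to $q$, each summand is $O(\ep)$-isomorphic to a diagonal couple.

Now let $V$ be regular, $0\neq x\in V$ and $\eta>0$. An $\eta$-cut $P$ at $s$ satisfies $q(Px)\leq q(x)+\eta$ and $p(Px)\leq q(x)+\eta-s$. For large $s$, Lemma \ref{reg}(ii) gives a $2\eta$-automorphism $A$ with $Ax=x-Px$. Then $A^{-1}PA$ is a projection of shift at most $5\eta$, whose kernel is bounded and contains $x$.

Let $x_1,x_2,\ldots$ span a dense subspace, and put $X_0=V$. By the last paragraph we can successively split $X_{n-1}=G_n\oplus X_n$ by projections of shift at most $2^{-n}\ep$, so that $G_n$ is bounded and contains the $X_{n-1}$-component of $x_n$. The sum of the $G_n$ is dense, and each projection $V\to G_n$ has shift at most $\ep$. Hence $V$ is $\ep$-isomorphic to the $q$-completion of $\bigoplus G_n$. Apply the first paragraph to each $G_n$.
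\end{proof}

\section{Barcodes}\label{barsect}

\subsection{Matchings}
A \textbf{$\delta$-interleaving} of couples is a pair of maps $\Phi\co V\to W$ and $\Psi\co W\to V$ of shift at most $\delta$ such that
\[ q(\Psi\Phi x-x)\leq p(x)+2\delta,\qquad q(\Phi\Psi y-y)\leq p(y)+2\delta\qquad(x\in V,\ y\in W). \]
Replacing one of the couples by an $\ep$-isomorphic one gives a $(\delta+\ep)$-interleaving. We follow Bjerkevik \cite{Bj} in deriving Hall's marriage condition from a rank estimate. Since $\Gamma$ translates the bars, his ordering of the bars is replaced here by a norm.

\begin{lemma}\label{hall} Suppose that $E(\cS)$ and $E(\cT)$ are $\delta$-interleaved, and let $A\subset\cS$ be a finite collection of bars of length greater than $2\delta$. Then the collection $A'$ of bars of $\cT$ which are $\delta$-close to some member of $A$ has at least $|A|$ elements. If the couples are $\delta$-isomorphic, the restriction on lengths is unnecessary.
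\end{lemma}

\begin{proof} Denote the bars by $(a_i,b_i)$ and $(a_j',b_j')$, and the basis vectors by $e_i$ and $e'_j$. Define the midpoint norm $m(\sum\lambda_ie_i)=\max_i(\frac{a_i+b_i}2-\nu(\lambda_i))$ on $E(\cS)$, and likewise on $E(\cT)$. Let $\pi$ and $\pi'$ be the coordinate projections given by $A$ and $A'$.

Let $i\in A$ and $j\notin A'$, and let $\lambda e'_j$ be a nonzero term of $\Phi e_i$. The numbers $a'_j-\nu(\lambda)-a_i$ and $b'_j-\nu(\lambda)-b_i$ are at most $\delta$. One of them is less than $-\delta$, since the two bars are not $\delta$-close. Thus $m(\lambda e'_j)<m(e_i)$. The same argument gives $m(\pi\Psi e'_j)<m(e'_j)$. The terms of a convergent series tend to zero, so we conclude that
\[ m(\pi\Psi(1-\pi')\Phi e_i)<m(e_i). \]
Next let $\lambda e_h$ be a nonzero term of $\pi(\Psi\Phi-1)e_i$. Then $b_h-\nu(\lambda)\leq a_i+2\delta$, and so
\[ m(\lambda e_h)-m(e_i)\leq2\delta-\tfrac12(b_h-a_h)-\tfrac12(b_i-a_i)<0. \]
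For an isomorphism and its inverse there are no such terms. It follows that $\pi\Psi\pi'\Phi-1$ strictly decreases $m$ on every nonzero vector of $\spn\{e_i\mid i\in A\}$. Hence $\pi'\Phi$ is injective on this space.
\end{proof}

\begin{prop}\label{match} If $E(\cS)$ and $E(\cT)$ are $\delta$-interleaved, then $\cS$ and $\cT$ have a $\delta'$-matching for every $\delta'>\delta$, and also for $\delta'=\delta$ if both multisets are finite. If the couples are $\delta$-isomorphic, these matchings can be taken to be perfect.
\end{prop}

\begin{proof} Call a bar \emph{required} if its length exceeds $2\delta$; in the case of an isomorphism, call every bar required. First assume that each bar is $\delta$-close to only finitely many distinct bars of $\cS\cup\cT$, which may have infinite multiplicities. We construct a $\delta$-matching.

Hall's theorem holds for arbitrary families of finite sets \cite{Ha}: if any $n$ of the sets have at least $n$ elements in their union, then there is a system of distinct representatives. By Lemma \ref{hall}, we can therefore assign distinct $\delta$-close partners to those required bars of $\cS$ which have finitely many possible partners. Every other required bar is $\delta$-close to a bar of infinite multiplicity in $\cT$. No copy of such a bar has been used, so these countably many bars can be given partners in turn. We obtain an injection of the required bars of $\cS$ into $\cT$, and likewise one in the other direction.

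Draw an arrow from each required bar to its image. The components of this graph are even cycles and directed paths. Pair off consecutive vertices in each component, starting from the initial vertex if there is one. This can be done so that only terminal vertices are left over, and these are not required. The result is a $\delta$-matching.

In general, fix $\ep>0$. If $\Gamma\neq0$, choose representatives whose left endpoints lie in a fixed bounded interval. Round all endpoints down to $\ep\Z$. The preceding argument applies to the new multisets with $\delta+2\ep$ in place of $\delta$, and yields a $(\delta+4\ep)$-matching of the original ones.
\end{proof}

\subsection{The barcodes of a complex}

\begin{prop}\label{exist} For each regular couple $V$ there is a countable multiset $\cS(V)$ such that $V$ is $\ep$-isomorphic to $E(\cS(V))$ for all $\ep>0$. Any two such multisets have perfect $\ep$-matchings for all $\ep>0$.
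\end{prop}

\begin{proof} By Theorem \ref{svd}, $V$ is $2^{-n}$-isomorphic to some $E(\cS_n)$. Proposition \ref{match} gives perfect $2^{1-n}$-matchings between $\cS_n$ and $\cS_{n+1}$. Follow each bar through these matchings, choosing representatives successively. The resulting sequences in $\R^2$ converge uniformly, and we let $\cS(V)$ consist of their limits. The last assertion follows from Proposition \ref{match}.
\end{proof}

Let $C$ be a Banach complex with cycles $Z_k$ and boundaries $B_k$. We give $B_k=B_k(C)$ the norm $p=\ell$ and the filling function $q$. This makes it a couple, because $(B_k,q)$ is isometric to $C_{k+1}/Z_{k+1}$. Let $\overline B_k$ be the closure of $B_k$ in $C_k$. We regard $\overline H_k(C)=Z_k/\overline B_k$, with the quotient norm, as a flat couple.

\begin{dfn} The \textbf{barcode} $\cB^\alpha_k(C)$ consists of the bars of positive length in $\cS((B_k)_\alpha)$, together with, when $\alpha=0$, one bar $(a,\infty)$ for each bar $(a,a)$ of $\cS(\overline H_k)$.
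\end{dfn}

By \cite[Proposition 7.4]{UZ}, a Floer-type complex is an orthogonal sum of \emph{elementary complexes}. These are $\Lambda y\to\Lambda\partial y$, with bar $(\ell(\partial y),\ell(y))$, and $\Lambda x$, with bar $(\ell(x),\infty)$. The couples $B_k$ and $\overline H_k$ are then exactly diagonal, and we may take $\cB^0_k$ to be the concise barcode.

\section{The stability theorem}\label{stabsect}

The next lemma recovers a complex from its couples. For a couple $V$, let $M(V)$ be the two-term Banach complex given by the inclusion of $(V,q)$ into the $p$-completion of $V$.

\begin{lemma}\label{rebuild} Suppose that for each $k$ there are flat couples $L_k,L'_k$ and $\delta$-isomorphisms
\[ B_k(C)\oplus L_k\to B_k(D)\oplus L'_k,\qquad \overline H_k(C)\to\overline H_k(D). \]
Then $d_Q(C,D)\leq\delta$.
\end{lemma}

\begin{proof} Let $C^\flat$ be the sum over $k$ of $M(B_k)$, placed in degrees $k+1$ and $k$, and of $\overline H_k$, placed in degree $k$. Choose projections $\pi\co C_k\to Z_k$ and $\pi'\co Z_k\to\overline B_k$ of shift at most $\ep$. Then
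\[ c\mapsto(\pi'\pi c,[\pi c],\partial c)\in\overline B_k\oplus\overline H_k\oplus(B_{k-1},q) \]
is a chain isomorphism $C\to C^\flat$ which changes norms by at most $2\ep$. So $d_Q(C,C^\flat)=0$, and likewise for $D$.

If $L$ is flat, then $M(L)$ is contractible by a homotopy of shift at most $0$. After adding such summands to $C^\flat$ and $D^\flat$, the hypothesis gives a chain isomorphism which changes norms by at most $\delta$. The result follows from the triangle inequality for $d_Q$, which holds because quasiequivalences can be composed.
\end{proof}

\begin{lemma}\label{pad} If $V,W$ are regular and $d_B(\cS(V),\cS(W))<\delta$, then $V\oplus L$ is $\delta$-isomorphic to $W\oplus L'$ for some flat couples $L,L'$.
\end{lemma}

\begin{proof} Take a $\delta_0$-matching with $\delta_0<\delta$. For each unmatched bar, add to the other multiset a bar of length zero at its midpoint. This makes the matching perfect. Now use Proposition \ref{exist}.
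\end{proof}

\begin{proof}[Proof of Theorem A] (i) The chain maps of a $\delta$-quasiequivalence induce inverse $\delta$-isomorphisms on $\overline H_k$. On boundaries they have shift at most $\delta$ for both $p$ and $q$. If $x\in B_k(C)$ and $h$ is the homotopy on $C$, then $\Psi\Phi x-x=\partial hx$. So for every $\alpha$,
\[ p_{\alpha+1}(\Psi\Phi x-x)\leq q(\Psi\Phi x-x)\leq p(x)+2\delta\leq p_\alpha(x)+2\delta, \]
and similarly on $D$. Thus $B_k(C)$ and $B_k(D)$ are $\delta$-interleaved, and so are their $\alpha$th layers. Propositions \ref{exist} and \ref{match} give $d_T(C,D)\leq\delta$.

(ii) Let $\delta>d_B(C,D)$. A matching pairs the infinite bars perfectly among themselves, so $\overline H_k(C)$ and $\overline H_k(D)$ are $\delta$-isomorphic. By regularity the couples $B_k$ equal their zeroth layers. Lemmas \ref{pad} and \ref{rebuild} give $d_Q(C,D)\leq\delta$.

(iii) Let $C'$ be the degreewise completed sum of the elementary complexes given by the ordinary barcodes of $C$. It is regular, and $d_B(C,C')=0$. For some $k$ the couple $B_k(C)$ has $p_1\neq q$. By Lemma \ref{layers}(ii) the layer $B_k(C)_1$ is not flat, so $\cB^1_k(C)$ is nonempty. Since $\cB^1_k(C')$ is empty, (i) gives $d_Q(C,C')>0$.

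(iv) Here all the couples are exactly diagonal and finite-dimensional. The proof of (i) and the finite case of Proposition \ref{match} give $\delta$-matchings. Conversely, make given $\delta$-matchings perfect as in Lemma \ref{pad}. This adds elementary complexes which are contractible by homotopies of shift $0$. Mapping each elementary summand to its partner then gives a chain isomorphism which changes norms by at most $\delta$.
\end{proof}

\section{Proof of converse stability for dense period groups}\label{densesect}

In this section $\Gamma$ is dense. Fix an infinite-dimensional flat couple $\Omega$, and call a couple \textbf{stable} if it has the form $V'\oplus\Omega$. The layers of a stable couple are stable. We first deduce Theorem B(i) from the following statement, in which no compatibility between the given isomorphisms is assumed.

\begin{theorem}\label{glue} Let $V,W$ be stable couples such that $V_\alpha$ is $\delta$-isomorphic to $W_\alpha$ for every $\alpha$. Then $V$ is $\delta'$-isomorphic to $W$ for every $\delta'>\delta$.
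\end{theorem}

\begin{proof}[Proof of Theorem B(i)] Let $\delta'>\delta>d_T(C,D)$. For any flat $L$ and any $\ep>0$, the couple $L\oplus\Omega$ is $\ep$-isomorphic to $\Omega$. So Lemma \ref{pad} shows that corresponding layers of $B_k(C)\oplus\Omega$ and $B_k(D)\oplus\Omega$ are $\delta$-isomorphic. By Theorem \ref{glue} these two couples are $\delta'$-isomorphic. The matchings of infinite bars give $\delta$-isomorphisms $\overline H_k(C)\to\overline H_k(D)$. Hence $d_Q(C,D)\leq\delta'$ by Lemma \ref{rebuild}. The opposite inequality is Theorem A(i).
\end{proof}

We prove Theorem \ref{glue} by a back-and-forth construction, following the plan of the Kaplansky--Mackey proof of Ulm's theorem \cite{KM}. The difficulty is that each step may add only an arbitrarily small amount to the distortion $\delta$.

\subsection{Flat vectors}
Let $L_c$ be the one-dimensional flat couple with a generator of norm $c$. If $V=V'\oplus\Omega$, $G\leq V$ is finite-dimensional and $\eta>0$, then
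\begin{equation}\label{absorb} \text{some $\eta$-isomorphism $V\to V\oplus L_c$ is the identity on $G$.} \end{equation}
Indeed, use Lemma \ref{basic}(i) to split off from $\Omega$ the projection of $G$. The complement is infinite-dimensional, so it absorbs $L_c$ with arbitrarily small error.

Say that $x$ is \emph{$\eta$-flat over $F$ at level $c$} if $p(x/F)\geq c-\eta$ and $q(x)\leq c+\eta$.

\begin{lemma}\label{flat} Let $\psi\co X\to X'$ be a $\delta$-isomorphism of stable couples and let $F\leq X$ be finite-dimensional. Suppose that $x$ and $x'$ are $\eta$-flat over $F$ and $\psi F$ at levels $c$ and $c'$, where $|c-c'|\leq\delta$. Then some $(\delta+O(\eta))$-isomorphism $X\to X'$ agrees with $\psi$ on $F$ and sends $x$ to $x'$.
\end{lemma}

\begin{proof} Let $z,z'$ be the generators of $L_c,L_{c'}$. Choose $\xi$ of $p$-shift at most $2\eta-c$ with $\xi|_F=0$ and $\xi(x)=1$. The involution
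\[ \theta(v+\lambda z)=v+(\lambda-\xi(v))x+\xi(v)z \]
is a $3\eta$-automorphism of $X\oplus L_c$. It fixes $F$ and exchanges $x$ with $z$. Define $\theta'$ similarly, and extend $\psi$ by $\psi z=z'$. Take $\sigma\co X\to X\oplus L_c$ and $\sigma'\co X'\to X'\oplus L_{c'}$ from (\ref{absorb}), equal to the identity on $F+\Lambda x$ and $\psi F+\Lambda x'$. The required map is $(\sigma')^{-1}\theta'\psi\theta\sigma$.
\end{proof}

\subsection{Stretching a vector}
The next lemma modifies a $\delta$-isomorphism so that it raises the norm of a given vector by essentially the full amount $\delta$. The change is spread over many long bars, in the spirit of Berg's gradual exchange technique \cite{Berg}, so that the inverse hardly suffers.

\begin{lemma}\label{stretch} Let $\psi\co X\to X'$ be a $\delta$-isomorphism of unbounded regular couples. Let $F\leq X$ be finite-dimensional, and suppose that $d-\eta\leq q(x/F)\leq q(x)\leq d+\eta$. Then there is a $(\delta+5\eta)$-isomorphism $\psi'\co X\to X'$ with $\psi'|_F=\psi|_F$ and
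\[ q(\psi'x/\psi F)\geq d+\delta-3\eta. \]
\end{lemma}

\begin{proof} Choose nonzero $v_n$ with $q(v_n)-p(v_n)\to\infty$. After passing to a subsequence, there is $t\in[-\delta,\delta]$ with $|q(\psi v_n)-q(v_n)-t|\leq\eta$ for all $n$. Choose $N\geq1$ so that $u=(\delta-t)/N\leq\eta$.

We construct vectors $g_0=x,g_1,\ldots,g_N$, and functionals $\xi_0,\ldots,\xi_N$ which vanish on $F$ and have finite $p$-shift. With $F_j=F+\spn\{g_i\mid i<j\}$, they will satisfy:
\begin{itemize}
\item[(a)] $\xi_i(g_j)$ is $1$ for $i=j$ and $0$ otherwise;
\item[(b)] $|q(g_j)-d-ju|\leq\eta$, and $\xi_j$ has $q$-shift at most $3\eta-d-ju$;
\item[(c)] $g_j\otimes\xi_i$ has negative $p$-shift for $i<j$;
\item[(d)] for $j\geq1$, $|q(\psi g_j)-q(g_j)-t|\leq\eta$ and $q(\psi g_j/\psi F_j)\geq q(\psi g_j)-\eta$.
\end{itemize}
Lemma \ref{reg}(i) provides $\xi_0$. At step $j\geq1$, use the density of $\Gamma$ to rescale the $v_n$ so that $|q(v_n)-d-ju|\leq\eta$. Then $p(v_n)\to-\infty$, so $\xi_i(v_n)\to0$ for $i<j$. Put
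\[ g_j=v_n-\sum_{i<j}\xi_i(v_n)g_i \]
for large $n$. Then $q(g_j)=q(v_n)$ and $q(\psi g_j)=q(\psi v_n)$, while $p(g_j)$ and $p(\psi g_j)$ are as negative as we please. This gives (c). By Lemma \ref{reg}(iii) it also gives (d) and $q(g_j/F_j)\geq q(g_j)-\eta$. Lemma \ref{reg}(i) now provides $\xi_j$, vanishing on $F_j$, so that (a) and (b) hold.

Let $S=\sum_{j=1}^Ng_j\otimes\xi_{j-1}$. By (a), $(1-S)^{-1}=1+\sum_{i<j}g_j\otimes\xi_i$. Define
\[ \psi'=\psi(1-S)^{-1}=\psi+\sum_{i<j}\psi g_j\otimes\xi_i. \]
By (c), both $\psi'$ and its inverse have $p$-shift at most $\delta$. By (b), $S$ has $q$-shift at most $u+4\eta$, so $(\psi')^{-1}=(1-S)\psi^{-1}$ has $q$-shift at most $\delta+5\eta$. By (b) and (d), $\psi g_j\otimes\xi_i$ has $q$-shift at most $t+(j-i)u+5\eta\leq\delta+5\eta$, and so the same bound holds for $\psi'$. Finally $\psi'x=\psi(g_0+\cdots+g_N)$, whence
\[ q(\psi'x/\psi F)\geq q(\psi g_N/\psi F_N)\geq d+Nu+t-3\eta=d+\delta-3\eta.\qedhere \]
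\end{proof}

\subsection{Extending partial isomorphisms}
Let $V,W$ be stable and let $F\leq V$ be finite-dimensional. Call a linear map $\phi\co F\to W$ \textbf{$\delta$-good} if, for every $\beta$, it is the restriction of some $\delta$-isomorphism $V_\beta\to W_\beta$.

\begin{prop}\label{extend} If $\phi$ is $\delta$-good, $x\in V$ and $\delta'>\delta$, then $\phi$ has a $\delta'$-good extension whose domain contains $x$.
\end{prop}

\begin{proof} Assume $x\notin F$, and put $d_\beta=p_\beta(x/F)$ and $d=q(x/F)$. By Lemma \ref{layers}(iii) there is a least $\alpha$ with $d_\alpha=d$. We use induction on $\alpha$, for all choices of $V,W,\phi,x,\delta,\delta'$ at once.

Fix $\eta>0$. It suffices to find a $(\delta+O(\eta))$-good extension. We may replace $V,W$ by $V\oplus L_c$ and $W\oplus L_{c'}$, where $|c-c'|\leq\delta$. Indeed $\phi$ remains $\delta$-good, and an extension can be carried back by maps from (\ref{absorb}) which fix $F+\Lambda x$ and $\phi F$. After changing $x$ by an element of $F$, we may also assume that $q(x)\leq d+\eta$.

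If $\alpha=0$, then $x$ is $\eta$-flat over $F$ at level $d$ in every layer. Adjoin $L_d$ to both couples and send $x$ to the new generator in $W\oplus L_d$. Lemma \ref{flat}, applied in each layer, shows that this extension is $(\delta+O(\eta))$-good.

Now let $\alpha>0$. There is $\gamma<\alpha$ with $d_{\gamma+1}\geq d-\eta$. This is clear if $\alpha$ is a successor, and it follows from Lemma \ref{dini} if $\alpha$ is a limit. Put $c=d_\gamma\leq d$, and choose $f\in F$ with $p_\gamma(x-f)\leq c+\eta$.

\emph{Step 1.} We find a $(\delta+O(\eta))$-isomorphism $\psi\co V_\gamma\to W_\gamma$ extending $\phi$ such that $y=\psi x$ lies in $W$, and such that, if $V_\gamma$ is unbounded,
\begin{equation}\label{ybounds} p_{\gamma+1}(y/\phi F)\geq d+\delta-O(\eta),\qquad q(y)\leq d+\delta+O(\eta). \end{equation}
If $V_\gamma$ is bounded then so is $W_\gamma$. By Lemma \ref{layers}(ii), $p_{\gamma+1}=q$ on both $V$ and $W$. So $W_\gamma=W$ as a vector space, and any $\delta$-isomorphism extending $\phi$ will do.

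If $V_\gamma$ is unbounded, apply Lemma \ref{stretch} in this layer. We obtain $\psi'$ extending $\phi$ such that $y'=\psi'x$ satisfies
\[ d+\delta-3\eta\leq p_{\gamma+1}(y'/\phi F)\leq p_{\gamma+1}(y')\leq d+\delta+6\eta. \]
By (\ref{envelope}) and the density of $W$ in $W_\gamma$, the vector $y'$ is a $p_\gamma$-limit of vectors $y\in W$ with $q(y)\leq d+\delta+7\eta$. These satisfy $p_{\gamma+1}(y-y')\leq p_{\gamma+1}(y'/\phi F)+10\eta$. When $p_\gamma(y-y')$ is sufficiently negative, Lemma \ref{reg}(ii) gives a $20\eta$-automorphism of $W_\gamma$ which fixes $\phi F$ and sends $y'$ to $y$. Its composition with $\psi'$ is the required $\psi$.

\emph{Step 2.} Adjoin $L_c$, with generator $z$, to $V$. Adjoin $L_{c+\delta}$, with generator $z'$, to $W$. Extend $\phi$ to $F_1=F+\Lambda(x+z)$ by
\[ \phi_1(x+z)=y+z'. \]
We check, for each layer $\beta$, that $\phi_1$ extends to a $(\delta+O(\eta))$-isomorphism.
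\begin{itemize}
\item For $\beta=\gamma$, extend $\psi$ by $z\mapsto z'$. If $V_\gamma$ is bounded, the same map serves for all $\beta>\gamma$, since both norms of those layers equal $q=p_{\gamma+1}$.
\item For $\beta>\gamma$ with $V_\gamma$ unbounded, both norms of the layer lie between $p_{\gamma+1}$ and $q$. Since $c\leq d$, the vector $x+z$ is $\eta$-flat over $F$ at level $d$. By (\ref{ybounds}), $y+z'$ is $O(\eta)$-flat over $\phi F$ at level $d+\delta$. Apply Lemma \ref{flat}.
\item For $\beta<\gamma$, both norms of the layer are at most $p_\gamma$. We have $p_\gamma(x-f)\leq c+\eta$, and hence $p_\gamma(y-\phi f)\leq c+\delta+O(\eta)$. The summands $z$ and $z'$ give the matching lower bounds on distances. So $x-f+z$ and $y-\phi f+z'$ are $O(\eta)$-flat over $F$ and $\phi F$, at levels $c$ and $c+\delta$. Apply Lemma \ref{flat} again.
\end{itemize}
The implied constants do not depend on $\beta$, so $\phi_1$ is $(\delta+O(\eta))$-good.

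\emph{Step 3.} We have $q(x/F_1)\leq q(z)=c$. On the other hand, for $f'\in F$ and $\lambda\in\Lambda$,
\[ p_\gamma\big(x+f'+\lambda(x+z)\big)\geq\max\{c-\nu(1+\lambda),\,c-\nu(\lambda)\}\geq c. \]
Thus $p_\gamma(x/F_1)=q(x/F_1)$. Since $\gamma<\alpha$, the inductive hypothesis extends $\phi_1$ to a domain containing $x$, at a further cost of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{glue}] The map with domain $0$ is $\delta$-good. A good map is injective, and its inverse is good with the same constant. Choose sequences spanning $q$-dense subspaces of $V$ and $W$. Apply Proposition \ref{extend} alternately to the map and to its inverse, so as to include these sequences in the domain and the image, with errors of sum at most $\delta'-\delta$. The union is a bijection between $q$-dense subspaces. It changes $p=p_0$ by at most $\delta'$, and the same holds for $q$ by Lemma \ref{layers}(iii). It therefore extends to a $\delta'$-isomorphism $V\to W$.
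\end{proof}

\section{Failure of converse stability for discrete period groups}\label{discsect}

Our examples are filtered versions of simply presented $p$-groups (see \cite{Fu}). They contain chains of very short bars which follow one another end to end but lie in different layers.

\subsection{The couple of a forest}
Let $\Theta$ be a countable forest of rooted trees with no infinite descending path. Write $t^+$ for the parent of $t$, and write $s\preceq t$ if $s$ equals $t$ or descends from it. Suppose that the nodes carry real weights $a(t)<b(t)$, with $b(t)=a(t^+)$ whenever $t$ is not a root.

Let $V^\circ$ be the vector space with basis $(x_t)_{t\in\Theta}$. A second basis is given by $y_t=x_t-x_{t^+}$, where $y_t=x_t$ for a root. Define norms $p\leq q$ by
\[ p\Big(\sum\lambda_tx_t\Big)=\max_t(a(t)-\nu(\lambda_t)),\qquad q\Big(\sum\mu_ty_t\Big)=\max_t(b(t)-\nu(\mu_t)). \]
Let $V(\Theta)$ be the $q$-completion of $V^\circ$. The extension of $p$ is still a norm. Indeed, if $p(\sum\mu_ty_t)=-\infty$, then $\mu_t=\sum_{s^+=t}\mu_s$ for all $t$, so a nonzero $\mu_t$ would start an infinite descending path. Thus $V(\Theta)$ is a couple.

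Put $\Theta^0=\Theta$, take intersections at limit ordinals, and let
\[ \Theta^{\alpha+1}=\big\{t\ \big|\ \inf\{a(s)\mid s\in\Theta^\alpha,\ s\preceq t\}=-\infty\big\}. \]
These sets are closed under taking parents, and they decrease strictly until they are empty. So each node lies in $\Theta^\alpha\setminus\Theta^{\alpha+1}$ for a unique countable ordinal $\alpha$, its \emph{rank}. The rank of $t$ depends only on the subtree below $t$ and its weights $a$, up to a common translation.

\begin{lemma}\label{forest} The layer $V(\Theta)_\alpha$ is the sum of $V(\Theta^\alpha\setminus\Theta^{\alpha+1})$ and a flat couple.
\end{lemma}

\begin{proof} For $v=\sum\mu_ty_t$ let
\[ n_\alpha(v)=\max\Big\{p(v),\ \sup_{t\notin\Theta^\alpha}(b(t)-\nu(\mu_t))\Big\}. \]
The $x_t$ and the $y_t$ with $t\in\Theta^\alpha$ span the same space. It follows that $(V^\circ,n_\alpha)$ has an orthogonal basis consisting of the $x_t$ with $t\in\Theta^\alpha$, of norm $a(t)$, and the $y_t$ with $t\notin\Theta^\alpha$, of norm $b(t)$.

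We show by induction that $p_\alpha=n_\alpha$. The initial and limit steps are clear. Suppose that $p_\alpha=n_\alpha$, and let $t\notin\Theta^{\alpha+1}$. The functional $\mu_t$ equals $1$ on $y_t$ and on the $x_s$ with $s\preceq t$, and it vanishes on all other $y_s$ and $x_s$. The weights $a(s)$ with $s\in\Theta^\alpha$ and $s\preceq t$ are bounded below, so $\mu_t$ is $p_\alpha$-continuous. Hence $n_{\alpha+1}$ is $p_\alpha$-lower semicontinuous. Since $n_{\alpha+1}\leq q$, we get $n_{\alpha+1}\leq p_{\alpha+1}$.

Conversely, if $t\in\Theta^{\alpha+1}$, then $x_t$ is a $p_\alpha$-limit of vectors $x_t-x_s$ with $s\preceq t$. These satisfy $q(x_t-x_s)\leq a(t)$, so $p_{\alpha+1}(x_t)\leq a(t)$. Also $p_{\alpha+1}(y_t)\leq b(t)$ for all $t$. Therefore $p_{\alpha+1}\leq n_{\alpha+1}$ on $V^\circ$, and by continuity everywhere.

Finally, suppose that $t$ has rank $\alpha$ and its parent has larger rank. In the orthogonal basis for $p_{\alpha+1}$ we may replace each such $y_t$ by $x_t=y_t+x_{t^+}$, because $x_{t^+}$ is a basis vector with the same norm as $y_t$. This shows that the decomposition of $V^\circ$ as
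\[ \spn\{x_t\mid t\in\Theta^\alpha\setminus\Theta^{\alpha+1}\}\oplus\spn\{x_t\mid t\in\Theta^{\alpha+1}\}\oplus\spn\{y_t\mid t\notin\Theta^\alpha\} \]
is orthogonal for both $p_\alpha$ and $p_{\alpha+1}$. On the first summand these are the two norms of the forest $\Theta^\alpha\setminus\Theta^{\alpha+1}$. On the other two summands they coincide.
\end{proof}

\subsection{Proof of Theorem B(ii)}
After rescaling all valuations and norms we may assume that $\Gamma\leq\Z$. Fix $m\geq1$ and put $u=1/(2m)$. By the rank of a tree we mean the rank of its root.

A tree has \emph{type $0$} if its weights are integers and its root has $b=0$. There are such trees of arbitrarily large countable rank. To see this, take a sequence of them, indexed by $n\geq1$. Lower all weights of the $n$th tree by $n$, reset the weight $b$ of its root to $-1$, and attach these roots to a new root with $(a,b)=(-1,0)$. The new rank is at least the supremum of the old ones, and it is larger if the old ones are all equal.

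A tree of \emph{type $j+1$} consists of a root with $(a,b)=(ju,(j+1)u)$, whose children are the roots of an infinite sequence of trees of type $j$ with strictly increasing ranks. By induction on $j$, such trees exist with arbitrarily large countable rank. The rank of the new root is at least that of every child. Since those ranks strictly increase, it is strictly larger than each of them.

Let $\Theta$ have type $m$. Let $\Theta'$ be the union of the trees of type $0$ from which it was assembled. Place the complexes
\[ C^{(m)}=M(V(\Theta)),\qquad D^{(m)}=M(V(\Theta')) \]
in degrees $1$ and $0$. Their couples $B_0$ are $V(\Theta)$ and $V(\Theta')$, and all their other couples $B_k$ and $\overline H_k$ vanish.

A node of $\Theta'$ has the same rank in $\Theta'$ as in $\Theta$. A node of $\Theta\setminus\Theta'$ has a different rank from all its neighbours, so it is an isolated point of its forest $\Theta^\alpha\setminus\Theta^{\alpha+1}$. By Lemma \ref{forest}, each barcode of $C^{(m)}$ is obtained from the corresponding barcode of $D^{(m)}$ by adding bars of length $u$. Therefore
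\[ d_T(C^{(m)},D^{(m)})\leq\frac1{4m}. \]

Suppose that the two complexes were $\delta$-quasiequivalent with $\delta<1/2$. As in the proof of Theorem A(i), we would obtain a $\delta$-interleaving $(\Phi,\Psi)$ of $V(\Theta)$ and $V(\Theta')$. Take $s\in\Theta'$, and let $x=x_s=\sum_{t\succeq s}y_t\in V(\Theta)$. Then $p(x)\leq-1$ and $q(x)=mu=1/2$. Since $q(\Psi\Phi x-x)\leq-1+2\delta<q(x)$, we have $q(\Psi\Phi x)=1/2$. It follows that
\[ \tfrac12-\delta\leq q(\Phi x)\leq\tfrac12+\delta. \]
This is impossible, because $q$ takes only integer values on nonzero elements of $V(\Theta')$. Hence $d_Q(C^{(m)},D^{(m)})\geq1/2$ for all $m$. \qed

\end{document}
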